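\documentclass[a4paper,notitlepage,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\HH}{\mathcal H}
\newcommand{\red}{\operatorname{red}}
\newcommand{\pal}{_{\rm pal}}

\title{On the growth of the palindromic length of prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{palindromic length} of a finite word is the smallest number of palindromes into which it can be cut. We prove that if all prefixes of a $k$-power-free word have palindromic length at most $P$, then the word has at most $(Ck)^P$ letters, where $C$ is an absolute constant. The length $k^P-1$ is attained, so the bound is optimal up to the value of $C$. This proves Frid's conjecture on the logarithmic growth of the palindromic length in power-free words, and we show that a logarithmic lower bound holds for almost all prefixes. With no assumption on powers, we prove that a word whose prefixes have palindromic length at most $P$ is built from letters in $O(P)$ rounds of concatenation and repetition. This is a sharp quantitative form of Rukavicka's theorem, which was conjectured by Frid, Puzynina and Zamboni.
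\end{abstract}

\section{Introduction}
We consider words over an alphabet $A$ whose size plays no role. The mirror image of $u=u_1\cdots u_n$ is $\tilde u=u_n\cdots u_1$, and $u$ is a \emph{palindrome} if $u=\tilde u$. The \emph{palindromic length} $|u|\pal$ is the smallest number of palindromes whose product is $u$. Thus $|0110110|\pal=1$, whereas $001011=(00)(101)(1)$ has palindromic length $3$. We write $u[i..j]$ for $u_i\cdots u_j$. For an integer $k\geq2$, a word is \emph{$k$-power-free} if it has no non-empty factor of the form $v^k$.

Frid, Puzynina and Zamboni \cite{fpz} conjectured that an infinite word whose factors have bounded palindromic length is ultimately periodic. They proved this for $k$-power-free words and, more generally, under their $(k,l)$-condition. Saarela \cite{saarela} showed that factors may be replaced by prefixes in the conjecture, Frid \cite{frid18} treated Sturmian words, and Rukavicka \cite{ruk} settled the general case.

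Much less is known about the rate of growth. For fixed $k$, the argument of \cite{fpz} finds in every $k$-power-free word of length $n$ a prefix of palindromic length at least of order $\ln n/\ln\ln n$. Frid \cite[Conjecture 2]{frid19} conjectured that the right order is $\ln n$, that is, that
\begin{equation}\label{e:frid}
\limsup_{n\to\infty}\frac{|w[1..n]|\pal}{\ln n}>0
\end{equation}
for every $k$-power-free infinite word $w$, with a bound depending only on $k$. She proved it for the Thue--Morse word, and asked for a lower bound on this limit for the Fibonacci word. We are thus led to

\begin{question}\label{q}
Suppose that every prefix of a word $u$ has palindromic length at most $P$. How long can $u$ be if it is $k$-power-free? What can be said about $u$ in general?
\end{question}

We answer both parts up to absolute constants. If $u$ is $k$-power-free, then $|u|\leq(Ck)^P$ (Theorem~\ref{t:main}), and $|u|=k^P-1$ is possible (Proposition~\ref{p:sharp}). Hence \eqref{e:frid} holds, and the best lower bound for its left-hand side is $1/(\ln k+O(1))$. Moreover, almost all prefixes have palindromic length at least of order $\ln n/\ln k$ (Corollary~\ref{c:almost}). In general, $u$ can be assembled from letters by concatenations and repetitions nested to depth $O(P)$ (Theorem~\ref{t:height}). Rukavicka's theorem follows in a few lines. All these results remain true for the palindromic length in the free group (Remark~\ref{r:free}).

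As in \cite{fpz}, we count the prefixes of small palindromic length. The new point is that they can be described scale by scale, without recording the order in which the scales appear in a factorization. This saves a factor of roughly $P!$. For this purpose we replace factorizations by non-crossing matchings, which is a known device. The matchings compute the reflection length in a free product of groups of order two (see Dyer \cite{dyer}, and \cite{bgkm} for cancellation norms), and Liao \cite{liao} used them to study the palindromic length in free groups. Thresholds separating long palindromes from short ones were used for the Fibonacci word by Khaziev and Kuptsov \cite{kk}. Our proofs are self-contained.

\section{The height of a word}\label{s:height}
Let $\HH_0$ be the set of words of length at most $1$. Let $\HH_{s+1}$ consist of all products of two words of $\HH_s$ and all factors of powers of a word of $\HH_s$. By induction, the sets $\HH_0\subseteq\HH_1\subseteq\cdots$ are closed under taking factors and mirror images. The \emph{height} $h(u)$ is the least $s$ with $u\in\HH_s$. It is a variant of the depth of a run-length grammar for $u$. Clearly, $h(u)\leq\lceil\log_2|u|\rceil$ for non-empty $u$.

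\begin{example}{\rm
For all $m$ and $n$ we have $ab\in\HH_1$, $(ab)^n\in\HH_2$, $(ab)^nc\in\HH_3$ and $((ab)^nc)^m\in\HH_4$.
}\end{example}

Denote by $N_s(u)$ the least \emph{positive} integer $m$ such that $u$ is a product of $m$ words of $\HH_s$. It does not increase when we pass to a factor or to the mirror image. The following facts are immediate from the definitions.

\begin{lemma}\label{l:basic}
For all words $u$ and $v$,
\[N_s(uv)\leq N_s(u)+N_s(v)\leq N_s(uv)+1,\qquad N_{s+1}(u)\leq\frac{N_s(u)+1}2.\]
Every word of $\HH_{s+1}$ has the form $xv^mx'$ with $x,v,x'\in\HH_s$ and $m\geq0$. \hfill$\Box$
\end{lemma}

A word is \emph{$p$-periodic} if any two of its letters at distance $p$ are equal.

\begin{lemma}\label{l:period}
Let $x\in\HH_s$ be $p$-periodic with $|x|\geq2p$. Then every $p$-periodic word having $x$ as a factor belongs to $\HH_s$.
\end{lemma}
\begin{proof}
Since $|x|\geq2$, we have $s\geq1$. Let $X$ be the two-sided infinite $p$-periodic extension of $x$. It suffices to show that $X$ is a repetition of a word of $\HH_{s-1}$. This is clear if $x$ has a factor of length $p$ in $\HH_{s-1}$.

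Otherwise, all factors of $x$ lying in $\HH_{s-1}$ are shorter than $p$, so $x$ is not a product of two of them. Hence $x$ is a factor of a power of some $v\in\HH_{s-1}$. It contains $v$, since otherwise it would be a product of two factors of $v$. Thus $|v|<p$. The equality $X_i=X_{i+|v|}$ holds for $|x|-|v|\geq p$ consecutive values of $i$, and therefore for all $i$. So $X$ is a repetition of $v$.
\end{proof}

Call a word $f$ \emph{$s$-minimal} if $f\notin\HH_s$ but all proper prefixes of $f$ are in $\HH_s$. Every word outside $\HH_s$ has exactly one $s$-minimal prefix.

\begin{lemma}\label{l:two}
Let $f$ be $s$-minimal, and fix an occurrence of a word $v\in\HH_s$ in a word $U$. Then at most two occurrences of $\tilde f$ in $U$ have their last letter in this occurrence of $v$.
\end{lemma}
\begin{proof}
If $f$ is $p$-periodic, then $|f|-1<2p$ by Lemma~\ref{l:period} applied to the longest proper prefix of $f$. So $p\geq|f|/2$. An occurrence of $\tilde f$ ending in $v$ is not contained in $v$, and therefore covers the first letter of $v$. Any two such occurrences overlap, so the shift between them is less than $|f|$ and at least $|f|/2$. This leaves no room for three of them.
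\end{proof}

\section{Matchings and the number of cheap prefixes}\label{s:count}
Let $G$ be the group generated by the letters subject to the relations $aa=1$. A word is \emph{reduced} if no two adjacent letters in it are equal. Each $g\in G$ is represented by a unique reduced word $\red(g)$, obtained from any representative by cancelling factors $aa$. The inverse of a word in $G$ is its mirror image. If $U$ and $D$ are reduced, then $\red(UD)=U'D'$, where $U=U'E$ and $D=\tilde ED'$ for some word $E$.

A \emph{matching} of a word $V$ is a set of disjoint pairs of positions $(p,q)$, $p<q$, called \emph{arcs}, such that the two positions of an arc carry the same letter and no two arcs satisfy $p<p'<q<q'$. The letters not belonging to any arc are \emph{free}. We denote by $\|V\|$ the least number of free letters in a matching of $V$, and call a matching \emph{optimal} if it attains this number.

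\begin{example}{\rm
A palindrome of odd length has a matching with one free letter. The word $V=abcbdeda$ has palindromic length $4$, but $\|V\|=2$: only $c$ and $e$ need to be free.
}\end{example}

The \emph{cuts} of a word $W$ are the integers $0,\ldots,|W|$. For a cut $y$, we put $W_y=W[1..y]$. The \emph{height} of a non-empty set of cuts with least element $y$ and greatest element $y'$ is $h(W[y+1..y'])$. A set $Y$ of cuts is called \emph{$K$-sparse} if, for every $s\geq0$, each subset of $Y$ of height at most $s+1$ is a union of at most $K$ sets of height at most $s$.

\begin{theorem}\label{t:count}
There is an absolute constant $C_0$ with the following property. Let $W$ be a reduced word of height at most $H$, let $Y$ be a $K$-sparse set of its cuts, and let $P$ be a positive integer. Then
\[\#\{y\in Y:\ \|W_y\|\leq P\}\leq(C_0K)^P\binom{H+P}{P}.\]
\end{theorem}

The proof occupies the rest of this section and has two parts. In the first, we shrink $W_y$ to a word of length $O(P)$ by going down through the heights and erasing, at each height $s$, some factors $xM\tilde x$ in which $x$ is not small at that height. At most $P$ steps erase anything, and their total cost is $O(P)$ (Lemma~\ref{l:peel}). Every intermediate word has the form $\red(gW_y)$. In the second part, we show that a step of cost $t$ can change $g$ in at most $2^{O(t)}K$ ways, whatever $y$ may be (Lemma~\ref{l:step}). The last value of $g$ almost determines $y$.

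\begin{lemma}\label{l:norm}
The number $\|V\|$ depends only on the element of $G$ represented by $V$. Moreover,
\begin{equation}\label{e:sub}
\|c_0B_1c_1\cdots B_rc_r\|\leq\|B_1\|+\cdots+\|B_r\|+\|c_0c_1\cdots c_r\|
\end{equation}
for all words $B_i$ and $c_i$.
\end{lemma}
\begin{proof}
To get \eqref{e:sub}, insert optimally matched words $B_i$ into an optimal matching of $c_0\cdots c_r$. In particular, $\|XaaX'\|\leq\|XX'\|$.

Conversely, take a matching of $XaaX'$ and delete the two displayed letters. If they were both free or formed an arc, nothing more is needed. If exactly one was free, the partner of the other becomes free. If they had partners $p'$ and $q'$ elsewhere, we join $p'$ and $q'$. No other arc separates $p'$ from $q'$, because it separates neither the two deleted letters from each other nor either of them from its partner. In all cases we get a matching of $XX'$ with no more free letters than before.
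\end{proof}

A \emph{stack} of a matching is a non-empty set of arcs of the form $(p,q),(p+1,q-1),\ldots,(p+l,q-l)$. Its \emph{arms} are the occurrences $V[p..p+l]$ and $V[q-l..q]$, which are mirror images of each other. The free letters and the arms of the maximal stacks are called \emph{pieces}. They form a factorization of $V$.

\begin{lemma}\label{l:pieces}
A matching of a reduced word with at most $P$ free letters has at most $5P$ pieces. In particular, $\|V\|\geq1$ for every non-empty reduced word $V$.
\end{lemma}
\begin{proof}
The maximal stacks and the free letters form a forest under nesting. Since the word is reduced, every arc encloses a letter, so the leaves of the forest are exactly the free letters. If a maximal stack has just one child, this child is a free letter, by maximality. So at most $P$ stacks have one child. At most $P$ stacks have several children, as there are at most $P$ leaves. This gives at most $4P$ arms.
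\end{proof}

An \emph{$s$-block} is a word $xM\tilde x$ with $N_s(x)\geq4$. An \emph{$s$-scheme} of a word $V$ is a factorization
\[V=c_0B_1c_1\cdots B_rc_r,\qquad r\geq0,\]
in which the $B_i$ are $s$-blocks. The words $c_i$, which may be empty, are its \emph{gaps}. The \emph{residue} of the scheme is $\red(c_0\cdots c_r)$, and its \emph{cost} is
\[N_{s+1}(V)+N_s(c_0)+\cdots+N_s(c_r).\]

\begin{lemma}\label{l:peel}
Let $V$ be a reduced word with $h(V)\leq H$ and $\|V\|\leq P$, where $P\geq1$. Then there exist reduced words $V=V_H,V_{H-1},\ldots,V_0$ and a set $S\subseteq\{0,\ldots,H-1\}$ such that
\begin{itemize}
\item $V_s=V_{s+1}$ for $s\notin S$;
\item for $s\in S$, the word $V_s$ is the residue of an $s$-scheme of $V_{s+1}$ with at least one block and of some cost $t_s$;
\item $|S|\leq P$, \ $\sum_{s\in S}t_s\leq103P$, \ and \ $|V_0|\leq15P$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a scheme \emph{exact} if it gives equality in \eqref{e:sub}. The scheme without blocks is exact. For $s=H-1,\ldots,0$, \emph{step $s$} consists of choosing an exact $s$-scheme of $V_{s+1}$ whose blocks have the greatest possible total length, and letting $V_s$ be its residue. Let $r_s$ be the number of its blocks, and put $S=\{s:r_s\geq1\}$. By exactness and Lemmas~\ref{l:norm} and~\ref{l:pieces}, we have $\|V_{s+1}\|\geq\|V_s\|+r_s$. Hence $|S|\leq\sum r_s\leq P$.

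At each step, fix a sequence of cancellations leading from the product of the gaps to $V_s$. Then $V_s$ is a subsequence of $V_{s+1}$, and thus of $V$. The other letters of $V_{s+1}$ are said to be \emph{erased at step $s$}. We now build a matching $\pi$ of $V$. Start with an optimal matching of $V_0$. To pass from $V_s$ to $V_{s+1}$, add the cancelled pairs as arcs, and add an optimal matching of each block. By exactness, the restriction of $\pi$ to each $V_s$ is optimal. By construction,
\begin{equation}\label{e:enclose}
\text{an arc erased at step $s$ encloses no letter of $V_s$.}
\end{equation}
Below, stacks and pieces are those of $\pi$ in the original word $V$.

\smallskip
\emph{Claim 1. Each piece lies entirely in $V_0$ or is erased entirely at one step.}

Consider two arcs $(p,q)$ and $(p+1,q-1)$. If the outer one is erased at step $s$, the inner one is not in $V_s$, by \eqref{e:enclose}. If the inner one is erased at step $s$, the outer one is not in $V_s$ either: otherwise, by \eqref{e:enclose}, its ends would be equal adjacent letters of the reduced word $V_s$. The claim follows.

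\smallskip
\emph{Claim 2. If a stack lies in the gaps of step $s$, then its arms $x$ and $\tilde x$ satisfy $N_s(x)\leq3$.}

Otherwise, the factor $B$ of $V_{s+1}$ spanned by the outer arc of the stack is an $s$-block. Since its ends lie in gaps, each block of step $s$ is inside $B$ or disjoint from $B$. Replacing the blocks inside $B$ by $B$ itself, we get an $s$-scheme whose blocks have greater total length. No arc of $\pi$ in $V_{s+1}$ joins a letter of one of these blocks to a letter outside that block. So $\pi$ induces matchings of the blocks and of the product of the new gaps, with $\|V_{s+1}\|$ free letters in total. The new scheme is therefore exact, a contradiction.

\smallskip
Thus every piece $x$ lying in $V_s$ satisfies $N_s(x)\leq3$; for $s=H$ this holds because $h(V)\leq H$. Let $m$ be the number of pieces in $V_0$, and let $m_s$ be the number of pieces erased at step $s$. Lemma~\ref{l:pieces} gives $m+\sum m_s\leq5P$. In particular, $|V_0|\leq3m\leq15P$.

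Put $\nu_s=N_s(V_s)$, so that $\nu_0-1\leq3m$. The word $V_{s+1}$ is obtained from $V_s$ by inserting $m_s$ pieces, and each insertion increases $N_{s+1}$ by at most $4$. By Lemma~\ref{l:basic},
\[\nu_{s+1}-1\leq\frac{\nu_s-1}{2}+4m_s.\]
Summing these inequalities, we obtain
\begin{equation}\label{e:nu}
\sum_{s=0}^H(\nu_s-1)\leq2\Bigl(3m+4\sum m_s\Bigr)\leq40P.
\end{equation}

Finally, let $s\in S$, and let $c_0,\ldots,c_{r_s}$ be the gaps of step $s$. If an arc lies in a block, then so do all arcs of $V_{s+1}$ enclosed by it. Hence, for a piece erased at step $s$, the part lying in the gaps is either empty or an arm of a stack lying in the gaps. The word $c_0\cdots c_{r_s}$ is obtained by inserting these parts into $V_s$, so Claim~2 gives $N_s(c_0\cdots c_{r_s})\leq\nu_s+4m_s$. By Lemma~\ref{l:basic},
\[t_s\leq\nu_{s+1}+\nu_s+4m_s+r_s.\]
Together with \eqref{e:nu} and $|S|\leq P$, this yields $\sum_{s\in S}t_s\leq41P+41P+20P+P=103P$.
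\end{proof}

We turn to the second part of the proof, beginning with a single word $U$. It may contain arbitrarily high powers, and hence arbitrarily many blocks. Nevertheless, erasing blocks has few possible outcomes in $G$.

\begin{lemma}\label{l:core}
Let $N_{s+1}(U)\leq t$. Consider all factorizations
\[U=c_0(x_1M_1\tilde x_1)c_1\cdots(x_rM_r\tilde x_r)c_r\]
with $N_s(x_i)\geq3$ for all $i$ and $N_s(c_0)+\cdots+N_s(c_r)\leq t$. Then the products $c_0\cdots c_r$ represent at most $2^{94t}$ elements of $G$.
\end{lemma}
\begin{proof}
Using Lemma~\ref{l:basic}, fix once and for all a factorization $U=v_1^{e_1}\cdots v_n^{e_n}$ with $n\leq3t$, $e_j\geq1$, and non-empty words $v_j\in\HH_s$. Whenever $v_j^{e_j}\in\HH_s$, we take this whole word as $v_j$ and put $e_j=1$. Then $e_j\geq2$ implies $v_j^2\notin\HH_s$, by Lemma~\ref{l:period}. Call the occurrences $v_j^{e_j}$ \emph{segments}, and the copies of $v_j$ forming them \emph{tiles}. An occurrence of a word of $\HH_s$ cannot contain two consecutive tiles of one segment, so it meets at most three tiles of each segment.

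Now take a factorization as in the statement, and note that $r<t$. Since $x_i$ is not contained in a tile, we can write $x_i=x_i'x_i''$, where $x_i'$ is a possibly empty part of a tile and $x_i''$ starts at the beginning of a tile. As $N_s(x_i'')\geq2$, the word $x_i''$ has an $s$-minimal prefix $f_i$. So
\[U=d_0(f_1L_1\tilde f_1)d_1\cdots(f_rL_r\tilde f_r)d_r,\qquad d_i=\tilde x_i'c_ix_{i+1}',\]
for some words $L_i$, where $x_0'$ and $x_{r+1}'$ are empty. In $G$ we have $d_0\cdots d_r=c_0\cdots c_r$. It therefore suffices to count the tuples $(d_0,\ldots,d_r)$.

Since $N_s(f_i)=2$, the occurrences $d_i$, $f_i$, $\tilde f_i$ can be cut into at most $t+2r+4r\leq7t$ words of $\HH_s$ altogether. These are disjoint intervals of $U$, and so are the segments. Hence at most $7t+n\leq10t$ pairs formed by one of these words and a segment intersect, and the words meet at most $30t$ tiles. Each of the other tiles lies inside some $L_i$. Deleting all those other tiles, we get a word
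\[U^*=v_1^{e_1^*}\cdots v_n^{e_n^*}=d_0(f_1L_1^*\tilde f_1)d_1\cdots(f_rL_r^*\tilde f_r)d_r,\qquad e_1^*+\cdots+e_n^*\leq30t.\]
The tuple $(d_0,\ldots,d_r)$ is determined by the following data.
\begin{enumerate}
\item The exponents $e_j^*\geq0$, for which there are at most $\binom{30t+n}{n}\leq2^{33t}$ choices. They determine $U^*$ and its tiles.
\item The set of tiles of $U^*$ at whose beginning some $f_i$ starts, for which there are at most $2^{30t}$ choices. It determines $r$ and the words $f_i$, since these are $s$-minimal.
\item The set of tiles of $U^*$ containing the last letter of some $\tilde f_i$, for which there are at most $2^{30t}$ choices. These $r$ tiles are distinct, because $f_{i+1}$ starts a new tile.
\item For each $i$, the position of the last letter of $\tilde f_i$ in its tile. By Lemma~\ref{l:two}, there are at most $2^r\leq2^t$ choices in all.
\end{enumerate}
The product of these bounds is $2^{94t}$.
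\end{proof}

\begin{lemma}\label{l:step}
Let $W$, $Y$ and $K$ be as in Theorem~\ref{t:count}, and fix $g\in G$, $s\geq0$ and $t\geq1$. There are at most $2^{189t}K$ elements $g'\in G$ with the following property: for some $y\in Y$, the word $\red(gW_y)$ has an $s$-scheme with at least one block, of cost at most $t$, and with residue $\red(g'W_y)$.
\end{lemma}
\begin{proof}
We may assume that $t\geq3$, since a scheme with a block has two gaps. Only the cuts in
\[Y'=\{y\in Y:\ N_{s+1}(\red(gW_y))\leq t\}\]
matter. For $y<y'$ in $Y'$, the reduced word $W[y+1..y']$ represents $(gW_y)^{-1}(gW_{y'})$, so it is a product of $2t$ words of $\HH_{s+1}$. Hence $Y'$ is a union of at most $2t$ sets of height at most $s+1$, and thus of at most $2tK$ sets of height at most $s$. Fix one of the latter sets, let $y_0$ be its least element, and put $U=\red(gW_{y_0})$. As $2t\leq2^t$, it suffices to show that the cuts $y$ of this set give at most $2^{188t}$ elements $g'$.

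For such a cut $y$, the word $D=W[y_0+1..y]$ is in $\HH_s$. We have
\[\red(gW_y)=U'D',\qquad U=U'E,\qquad D=\tilde ED'\]
for some $E,D'\in\HH_s$. Let $U'D'=c_0B_1\cdots B_rc_r$ be a scheme giving $g'$, and let $B_r=xM\tilde x$ with $N_s(x)\geq4$. The suffix $D'$ cannot contain all of this $\tilde x$. Write $x=x'x''$, where $\tilde x'$ is the possibly empty part of $\tilde x$ lying in $D'$. Then $x'\in\HH_s$ and $N_s(x'')\geq3$. Also, $\tilde x'c_r=zD'$, where $z$ is a prefix of $c_r$ (it is empty if $x'$ is not). Therefore
\[U=c_0B_1\cdots B_{r-1}\,(c_{r-1}x')\,(x''M\tilde x'')\,(zE).\]
This factorization of $U$ satisfies the conditions of Lemma~\ref{l:core} with $t+2\leq2t$ in place of $t$. In $G$ we have $D'=ED$, and so
\[g'W_{y_0}D=g'W_y=c_0\cdots c_{r-1}x'\tilde x'c_r=c_0\cdots(c_{r-1}x')(zE)\,D.\]
Thus $g'W_{y_0}$ is one of the at most $2^{188t}$ elements counted in Lemma~\ref{l:core} for the fixed word $U$.
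\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
For each $y\in Y$ with $\|W_y\|\leq P$, apply Lemma~\ref{l:peel} to $V=W_y$, and define $g_s\in G$ by $V_s=\red(g_sW_y)$. Then $g_H=1$, and $g_s=g_{s+1}$ for $s\notin S$.

There are at most $\sum_{i\leq P}\binom Hi\leq\binom{H+P}P$ choices for $S$. Given $S$, there are at most $2^{103P}$ choices for the positive integers $t_s$. Given these, Lemma~\ref{l:step}, applied to the elements of $S$ in decreasing order, leaves at most
\[\prod_{s\in S}2^{189t_s}K\leq2^{189\cdot103P}K^P\]
possibilities for $g_0$. Finally, if two cuts $y<y'$ give the same $g_0$, then $W[y+1..y']$ represents a product of two words of length at most $15P$, so $y'-y\leq30P$. Each $g_0$ thus comes from at most $30P+1\leq2^{5P}$ cuts. The theorem follows, with $C_0=2^{20000}$.
\end{proof}

\section{The case of power-free words}\label{s:pf}
We now return to palindromes. The bound in \cite{fpz} for the number of prefixes of palindromic length at most $P$ is of the form $(O(k\ln n))^P$, where $n$ is the length of the word. It can be improved as follows.

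\begin{theorem}\label{t:pf}
There is an absolute constant $C_1$ such that, for all $k\geq2$ and $P\geq1$, a $k$-power-free word $u$ has at most
\[(C_1k)^P\binom{h(u)+P}{P}\]
non-empty prefixes of palindromic length at most $P$.
\end{theorem}

To obtain reduced words, take a new letter $\#$ and put $\hat u=u_1\#u_2\#\cdots u_n\#$.

\begin{lemma}\label{l:pad}
For every word $u$, the word $W=\hat u$ is reduced, and $h(u)\leq h(W)\leq h(u)+1$. If $u$ is $k$-power-free, then so is $W$. If $m\geq1$ and $|u[1..m]|\pal\leq P$, then one of the numbers $\|W_{2m-1}\|$ and $\|W_{2m}\|$ is at most $P$, and both are at most $P+1$.
\end{lemma}
\begin{proof}
By induction on $s$, erasing the letters $\#$ maps $\HH_s$ into $\HH_s$, and the morphism $v\mapsto\hat v$ maps $\HH_s$ into $\HH_{s+1}$. If $v^k$ is a non-empty factor of $W$, then $|v|$ is even, and erasing the letters $\#$ gives a non-empty $k$-power in $u$.

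If $u[1..m]$ is a product of $l\leq P$ non-empty palindromes, then
\begin{equation}\label{e:pad}
W_{2m}=p_1\#p_2\#\cdots p_l\#,
\end{equation}
where the $p_i$ are palindromes of odd length. Match each $p_i$ so that only its centre is free. Join the first displayed $\#$ to the second, the third to the fourth, and so on. This gives $\|W_{2m}\|\leq l$ for even $l$, and $\|W_{2m-1}\|\leq l$ for odd $l$. Adding or deleting the last letter creates at most one more free letter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pf}]
Let $W=\hat u$ and $h=h(u)$. Since $W$ is $k$-power-free, Lemma~\ref{l:basic} shows that each of its factors in $\HH_{s+1}$ is a product of $k+1$ words of $\HH_s$. So the set of all cuts of $W$ is $(k+1)$-sparse. By Lemma~\ref{l:pad} and Theorem~\ref{t:count}, the number of prefixes in question is at most
\[(C_0(k+1))^P\binom{h+1+P}P\leq(C_0(k+1))^P(P+1)\binom{h+P}P\leq(3C_0k)^P\binom{h+P}P.\]
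\end{proof}

This already proves a strong form of \eqref{e:frid}.

\begin{corollary}\label{c:almost}
There is an absolute constant $C_2$ with the following property. For each $k\geq2$ there is $\varepsilon>0$ such that, for all sufficiently large $n$, all but at most $2n^{1-\varepsilon}$ non-empty prefixes of any $k$-power-free word of length $n$ have palindromic length greater than
\[\frac{\ln n}{\ln(C_2k\ln k)}.\]
\end{corollary}
\begin{proof}
Choose $C_2$ so large that $8eC_1(1+\ln C_2)\leq C_2$, and put $b=C_2k\ln k$. Then $\ln b\leq2(1+\ln C_2)\ln k$, and hence $2eC_1k\ln b\leq b/2$. Let $P=\lfloor\ln n/\ln b\rfloor$. The height $h$ of the word is at most $\lceil\log_2n\rceil$, so $1+h/P\leq2\ln b$ for large $n$. By Theorem~\ref{t:pf} and the inequality $\binom{h+P}P\leq(e(1+h/P))^P$, the number of non-empty prefixes of palindromic length at most $P$ is at most
\[(2eC_1k\ln b)^P\leq(b/2)^P\leq2^{-P}n\leq2n^{1-\ln2/\ln b}.\]
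\end{proof}

\section{The case of arbitrary words}\label{s:gen}
When high powers are allowed, the length of a word cannot be bounded in terms of $P$. Its height can.

\begin{theorem}\label{t:height}
There is an absolute constant $C_3$ such that, if every prefix of a finite word $u$ has palindromic length at most $P$, then $h(u)\leq C_3P$.
\end{theorem}

We apply Theorem~\ref{t:count} to a Cantor-like set of cuts. A similar binary tree of positions, built there from nested palindromes, appears in \cite{ruk}.

\begin{lemma}\label{l:cantor}
Every word $W$ of height $H$ has a $2$-sparse set of $2^{\lfloor H/3\rfloor}$ cuts.
\end{lemma}
\begin{proof}
Adding a letter raises the height by at most one. So a word of height at least $j$ has a prefix and a suffix of height exactly $j$. Let $I$ be a word of height $3j+3$, and take a prefix $I_0$ and a suffix $I_1$ of it, both of height $3j$. A product of three words of $\HH_{3j}$ has height at most $3j+2$. Therefore $I_0$ and $I_1$ do not overlap, and $I=I_0JI_1$ with $h(J)>3j$.

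Put $R=\lfloor H/3\rfloor$. Start with a prefix of $W$ of height $3R$, and split it repeatedly in this way. For each $j\leq R$ we get $2^{R-j}$ occurrences of words of height $3j$, which we call \emph{windows of rank $j$}. Any two windows of rank $j$ are separated by a factor of height greater than $3j$. Let $Y$ consist of the cuts at the left ends of the windows of rank $0$. Then $|Y|=2^R$.

Let $Y'\subseteq Y$ have height at most $s+1$, and put $j=\lfloor s/3\rfloor$. If $j\geq R$, the height of $Y'$ is at most $3R\leq s$. If $j<R$, then $Y'$ lies in a single window of rank $j+1$, because $s+1\leq3(j+1)$. So it is covered by two windows of rank $j$, and these have height $3j\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:height}]
We may assume that $u$ is non-empty. Let $W=\hat u$, $H=h(W)$ and $Q=2P$. By Lemma~\ref{l:pad}, we have $\|W_y\|\leq P+1\leq Q$ for every cut $y$. Lemma~\ref{l:cantor} and Theorem~\ref{t:count} give
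\[2^{H/3-Q}\leq2^{\lfloor H/3\rfloor}\leq(2C_0)^Q\binom{H+Q}Q\leq\bigl(2eC_0(1+H/Q)\bigr)^Q.\]
Thus $x=H/Q$ satisfies $2^{x/3}\leq4eC_0(1+x)$, and so it is bounded by an absolute constant. It remains to recall that $h(u)\leq H$.
\end{proof}

As a first consequence, we get a new proof of the conjecture from \cite{fpz}.

\begin{corollary}[Rukavicka \cite{ruk}]\label{c:ruk}
An infinite word whose prefixes have bounded palindromic length is ultimately periodic.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:height}, the factors of the word have bounded height. Take the least $s$ such that some suffix $w$ of the word has all its factors in $\HH_s$. Clearly, $s\geq1$. By minimality, $w$ has a prefix $x$ containing two disjoint factors outside $\HH_{s-1}$, so that $N_{s-1}(x)\geq3$. Every longer prefix of $w$ must then be a factor of a power of some $v\in\HH_{s-1}$. Since $x$ is not a product of two factors of $v$, it contains $v$, and $|v|\leq|x|$. Hence, for some $p\leq|x|$, infinitely many prefixes of $w$ are $p$-periodic, and so is $w$.
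\end{proof}

Combining the two cases, we obtain the answer to the first part of Question~\ref{q}.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that, if $u$ is $k$-power-free and all its prefixes have palindromic length at most $P$, then $|u|\leq(Ck)^P$. Consequently, every $k$-power-free infinite word $w$ satisfies
\[\max_{m\leq n}|w[1..m]|\pal\geq\frac{\ln n}{\ln(Ck)}\quad\text{for all }n\geq1,\qquad\limsup_{n\to\infty}\frac{|w[1..n]|\pal}{\ln n}\geq\frac1{\ln(Ck)}.\]
\end{theorem}
\begin{proof}
By Theorems~\ref{t:pf} and~\ref{t:height},
\[|u|\leq(C_1k)^P\,2^{h(u)+P}\leq(2^{C_3+1}C_1k)^P.\]
Applying this to $u=w[1..n]$ gives the bound on the maximum. If the maximum is attained at $m_n\leq n$, then $m_n\to\infty$ and $|w[1..m_n]|\pal\geq\ln m_n/\ln(Ck)$.
\end{proof}

\section{Discussion}\label{s:disc}
Let us show that Theorems~\ref{t:pf}, \ref{t:height} and~\ref{t:main} are optimal up to the values of the constants. Fix $q\geq2$. Let $z_n$ be the largest $i$ such that $q^i$ divides $n$, and let $z'_n=z_n\bmod2$. For $q=2$, the words $z=z_1z_2\cdots$ and $z'=z_1'z_2'\cdots$ are the ruler word and the period-doubling word, whose palindromic lengths were studied by Li \cite{li}.

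\begin{proposition}\label{p:sharp}
The word $z$ is $q$-power-free, and the binary word $z'$ is $2q$-power-free. In both words, every prefix of length less than $q^P$ has palindromic length at most $P$.
\end{proposition}
\begin{proof}
Suppose that $z$ contains $v^q$, and take $p=|v|\geq1$ minimal. If $q$ divides $p$, look at the positions of this occurrence which are divisible by $q$. Since $z_{qn}=z_n+1$, they give a $q$-power with period $p/q$ in $z$, contrary to minimality. If $q$ does not divide $p$, the occurrence contains a position $m$ divisible by $q$ and one of the positions $m\pm p$. But $z_m\neq0$, whereas the letter at that other position is $0$. The same argument applies to $v^{2q}$ in $z'$. Indeed, $z'_{qn}=1-z'_n$, and any $2q$ consecutive positions include a multiple of $q$ carrying the letter $1$.

The prefixes $Z_i=z[1..q^i-1]$ satisfy $Z_{i+1}=(Z_i\,i)^{q-1}Z_i$, so they are palindromes. A prefix of $Z_{i+1}$ is either a prefix of $Z_i$ or a word $(Z_i\,i)^ax$, where $1\leq a<q$ and $Z_i=xv=\tilde v\tilde x$. In the latter case,
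\begin{equation}\label{e:rec}
(Z_i\,i)^ax=\tilde v\cdot\bigl(\tilde x\,i\,(Z_i\,i)^{a-1}x\bigr)
\end{equation}
is a prefix of $Z_i$ followed by a palindrome. The last assertion follows for $z$ by induction, and then for $z'$ by reduction modulo $2$.
\end{proof}

So the greatest length in Question~\ref{q} lies between $k^P-1$ and $(Ck)^P$. For binary words and $k\geq4$, it is at least $\lfloor k/2\rfloor^P-1$. Likewise, the infimum of the left-hand side of \eqref{e:frid} over all binary $k$-power-free words lies between $1/\ln(Ck)$ and $1/\ln\lfloor k/2\rfloor$.

For $q=2$, Lemma~\ref{l:basic} gives $h(Z_P)\geq\log_3(2^P-1)$, so the bound in Theorem~\ref{t:height} has the right order. Finally, $h(Z_m)\leq2m$ for every $q$, while induction on \eqref{e:rec} gives at least $(q-1)^P\binom mP$ non-empty prefixes of $Z_m$ of palindromic length at most $P$. For $1\leq P\leq m$ and $k=q$, this matches Theorem~\ref{t:pf} up to the value of $C_1$.

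\begin{remark}\label{r:free}{\rm
In the free group on $A$, a palindrome is an element whose freely reduced word reads the same backwards. The corresponding palindromic length of a word over $A$ can be much smaller than $|u|\pal$; see \cite{saarela}, and \cite{liao,dfnt} for recent work. Our lower bounds, including Corollary~\ref{c:ruk}, hold for it as well, because palindromes enter their proofs only through \eqref{e:pad}.

To see that \eqref{e:pad} still holds in $G$, extend $a\mapsto\hat a=a\#$ to a homomorphism from the free group to $G$. For a letter or an inverse letter $a$, we have $\hat a^{-1}=\#\hat a\#$. So $\hat p^{-1}=\#\hat p\#$ for every palindrome $p$ of the free group, that is, $(\hat p\#)^2=1$. Hence $\red(\hat p\#)$ is an ordinary palindrome, and its length is odd. This gives \eqref{e:pad} as an equality in $G$, which is enough by Lemma~\ref{l:norm}.
}\end{remark}

The Fibonacci word is $4$-power-free \cite{karh}, so Theorem~\ref{t:main} gives a positive lower bound of the kind requested in \cite[Problem 2]{frid19}. Together with the logarithmic upper bound of Ambro\v z and Pelantov\'a \cite{ap}, it shows that the greatest palindromic length among the first $n$ prefixes of this word is $\Theta(\ln n)$. Our constants are very large, and the method does not give the exact limit for this word or the best constant for any fixed $k$. It also relies on mirror symmetry, so it says nothing about the factorizations into privileged words considered in \cite{fpz}.

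\end{document}
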